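\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{question}{Question}
\newtheorem*{degred}{Degree Reduction}
\newtheorem*{genlemma}{Generic Point Lemma}
\newtheorem*{vislemma}{Visibility Lemma}
\newtheorem*{yau}{Yau's Theorem}
\newtheorem*{weightlemma}{Weight Lemma}
\newtheorem*{ot}{Ohsawa--Takegoshi Theorem}
\newtheorem*{approxlemma}{Approximation Lemma}
\newtheorem*{turnlemma}{Turning Lemma}
\newtheorem*{reallemma}{Real Zeros Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\numberwithin{equation}{section}

\title{The inverse B\'ezout problem for unit cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruixiang Zhang asked whether any $N$ weighted unit cubes in $\R^d$ carry $d$ transverse algebraic hypersurfaces with product of degrees comparable to the total weight. We show that the answer is no. For unit weights the worst-case product has order $N^{1+1/2+\cdots+1/d}$, and the threshold for a positive answer is total weight $N^d$. For cubes in a ball of radius $R$, we prove the proposed bound up to a power of $\log R$, after splitting the cubes into polylogarithmically many families.
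\end{abstract}

\maketitle

B\'ezout's theorem limits how much $d$ algebraic hypersurfaces in $\R^d$ can cross each other. In his paper on the endpoint perturbed Brascamp--Lieb inequality \cite{Z}, Zhang asked for a converse, in which the amount of crossing is prescribed in a given set of unit cubes. In this paper we answer his question.

We begin with the way that crossing is measured. Throughout, $d\ge2$, and a unit cube is an open cube of side $1$, in any orientation. If $P$ is a non-zero real polynomial, its zero set $Z(P)\subset\R^d$ has a unit normal at almost every point with respect to $(d-1)$-dimensional measure. The \emph{interaction} of $P_1,\dots,P_d$ in a cube $Q$ is
$$I(P_1,\dots,P_d;Q):=\int_{Z(P_1)\cap Q}\cdots\int_{Z(P_d)\cap Q}|n_1\wedge\cdots\wedge n_d|,$$
where $n_k$ is the normal to $Z(P_k)$. For example, if $Q=(0,1)^d$ and $Z(P_k)$ consists of $m_k$ hyperplanes through $Q$ perpendicular to the $x_k$-axis, then the interaction is $m_1\cdots m_d$. By B\'ezout's theorem and integral geometry, the interactions in disjoint unit cubes add up to at most $C(d)\prod\deg P_k$ (see \cite{Z}).

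\begin{question}[Zhang, \cite{Z}]
Let $Q_1,\dots,Q_N$ be disjoint unit cubes, with weights $A_\nu\ge1$, and let $W=\sum A_\nu$. Are there always polynomials $P_1,\dots,P_d$ with $\prod\deg P_k\lesssim W$ and with interaction $\gtrsim A_\nu$ in each $Q_\nu$?
\end{question}

Zhang's statement speaks informally of ``quantitative interaction''. We interpret it as the wedge integral above, which is the kind of quantity that his proofs use. He expected the answer to be yes, and he called the question fundamental for the polynomial method. Using Guth's visibility lemma \cite{G1}, he proved a softer statement in which one is allowed to increase the weights. That was enough for his application.

Our first result determines the true order of magnitude for unit weights. Let
$$H:=1+\frac12+\cdots+\frac1d.$$

\begin{introtheorem}
(a) For any $N$ unit cubes, there are polynomials $P_1,\dots,P_d$ with interaction at least $1$ in each cube and with $\prod\deg P_k\le C(d)N^H$.

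(b) For each $N$ and each $\epsilon>0$, there are $N$ disjoint unit cubes with the following property. If $P_1,\dots,P_d$ have interaction at least $\epsilon$ in $K$ of the cubes, then $\prod\deg P_k\ge c(d)K^H$.
\end{introtheorem}

So the answer is no in every dimension. In the plane the right exponent is $3/2$, and in $\R^3$ it is $11/6$.

The corresponding problem for finite sets of points is discussed by Tao \cite{T}, and related constructions appear in work of Chardin and Philippon \cite{CP} and Walsh \cite{W}. A familiar difficulty for points is that a set may consist of pieces of different dimensions, such as a line and a grid, which call for different degrees. That difficulty goes away when we pass to one of the pieces. The obstruction in part (b) is of another kind, because it applies to every subset of the cubes.

Next we find how large the total weight has to be for the answer to become yes.

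\begin{introtheorem}
(a) For any $N$ unit cubes with weights $A_\nu\ge1$, there are polynomials with interaction at least $A_\nu$ in each $Q_\nu$ and with
$$\prod_{k=1}^d\deg P_k\le C(d)\prod_{j=1}^d\left(W^{1/d}+N^{1/j}\right).$$
In particular, the product is at most $C(d)W$ when $W\ge N^d$.

(b) For each $N$ and each $A\ge1$, there are $N$ disjoint unit cubes such that any polynomials with interaction at least $A$ in every cube obey
$$\prod_{k=1}^d\deg P_k\ge c(d)\,W\left(N^d/W\right)^{1/d},\qquad W=NA.$$
\end{introtheorem}

Hence the threshold $N^d$ is sharp. The cubes in these counterexamples are extremely far apart. In Kakeya and restriction problems, the cubes lie in a ball of radius $R$, and a power of $\log R$ is usually an acceptable loss. Our third theorem says that in this setting Zhang's expectation is correct for a few large subfamilies which together contain all of the cubes.

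\begin{introtheorem}
Let $Q_1,\dots,Q_N$ be disjoint unit cubes in a ball of radius $R\ge2$, with weights $A_\nu\ge1$. The cubes can be split into at most $C(d)(\log 2N)^{d+1}$ families so that the following holds. For each family there are polynomials with interaction at least $A_\nu$ in each cube $Q_\nu$ of the family, and with
$$\prod_{k=1}^d\deg P_k\le C(d)(\log R)^{26d}\,W.$$
\end{introtheorem}

By Theorem 1(b), some dependence on $R$ is unavoidable here. We do not claim that the power of $\log R$ or the number of families is optimal.

The upper bounds in Theorems 1 and 2 come from the Borsuk--Ulam theorem. Theorem 3 is harder, because it has to detect when the cubes lie near a hypersurface of unusually low degree. We solve a complex Monge--Amp\`ere equation with mass on the cubes, and we read off the $d$ degrees from the Hessian of the solution. The plan of concentrating Monge--Amp\`ere mass and then using $L^2$ methods to produce polynomials is due to Demailly \cite{D2}. Monge--Amp\`ere equations have recently been applied to multilinear Kakeya inequalities by He and Jian \cite{HJ} and by Brazitikos and Carbery \cite{BC}, and to joints by Hu (see the account in \cite{HJ}). For our problem there is an additional step: these methods give complex zeros, and we need real ones.

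The same construction gives a degree reduction theorem for tubes in every dimension. Guth \cite{G2} proved a theorem of this type in $\R^3$, with different hypotheses and a different conclusion about how the surface cuts the cubes.

\begin{degred}
Let $1\le k\le d-1$ and $\theta>0$. Consider $N$ disjoint unit cubes in a ball of radius $R\ge2$, and a set of $T$ lines. Suppose that the center of each cube is within distance $1$ of $k$ of the lines, whose unit directions obey $|v_1\wedge\cdots\wedge v_k|\ge\theta$. Then there is a non-zero polynomial of degree at most
$$C(d,\theta)(\log R)^{26}\left(T^k/N^{k-1}\right)^{\frac1{d-k}}$$
whose zero set has area at least $1$ in at least half of the cubes.
\end{degred}

Constants in $\lesssim$ and $\sim$ depend only on $d$ unless we say otherwise.

\section{Directed volume and interaction}

Following \cite{G1}, we define the directed volume of $Z(P)$ in a bounded open set $\Omega$ by
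$$V_{P,\Omega}(v):=\int_{Z(P)\cap\Omega}|v\cdot n|.$$
It is a seminorm in $v$, and it can only increase when $P$ is multiplied by another non-zero polynomial. The set $Z(P)$ is a finite union of smooth manifolds of dimension at most $d-1$. So for a unit vector $v$, the area formula gives
\begin{equation}\label{lines}
V_{P,\Omega}(v)=\int_{v^\perp}\#\big(Z(P)\cap\Omega\cap(y+\R v)\big)\,dy.
\end{equation}
We will use two consequences. First, $V_{P,\Omega}(v)\lesssim|v|\deg P$ if $\Omega$ lies in a unit cube. Second, for every vector $h$,
\begin{equation}\label{segments}
\big|\{x:\text{the segment }[x,x+h]\text{ meets }Z(P)\cap\Omega\}\big|\le V_{P,\Omega}(h).
\end{equation}

We record the shape of the seminorm by $d$ numbers, which play the role of singular values:
$$\sigma_k(P,Q):=\min_{\dim F=d-k+1}\ \max_{v\in F,\,|v|=1}V_{P,Q}(v).$$
Here $F$ runs over linear subspaces, and $\sigma_1\ge\cdots\ge\sigma_d$. Let $e_1,\dots,e_d$ be the coordinate vectors.

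\begin{lemma}\label{inter}
With $\pi$ running over the permutations of $\{1,\dots,d\}$,
$$\prod_{k=1}^d\sigma_k(P_k,Q)\le I(P_1,\dots,P_d;Q)\le\sum_\pi\prod_{l=1}^dV_{P_{\pi(l)},Q}(e_l).$$
\end{lemma}

\begin{proof}
The upper bound follows by expanding the determinant. For the lower bound, fix linearly independent $n_1,\dots,n_{k-1}$, and let $F$ be their orthogonal complement. For every unit vector $v\in F$,
$$|n_1\wedge\cdots\wedge n_k|\ge|n_1\wedge\cdots\wedge n_{k-1}|\,|v\cdot n_k|.$$
Choosing the best $v$, we get
$$\int_{Z(P_k)\cap Q}|n_1\wedge\cdots\wedge n_k|\ge\sigma_k(P_k,Q)\,|n_1\wedge\cdots\wedge n_{k-1}|.$$
This also holds if $n_1,\dots,n_{k-1}$ are dependent. We apply it for $k=d,d-1,\dots,1$.
\end{proof}

Polynomials that depend on only $j$ variables give a lower bound for one of these numbers.

\begin{lemma}\label{cyl}
Given $N$ unit cubes and $1\le j\le d$, there is a non-zero polynomial $G_j$ of degree $\lesssim N^{1/j}$ with $\sigma_{d-j+1}(G_j,Q_\nu)\gtrsim1$ for all $\nu$.
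\end{lemma}

\begin{proof}
Each $Q_\nu$ contains an axis-parallel cube $Q'_\nu$ of side $d^{-1/2}$. Let $J$ be a set of $j$ coordinates, and let $\pi_J$ be the orthogonal projection onto $\R^J$. By the polynomial ham sandwich theorem \cite{ST}, there is a non-zero polynomial $g_J$ on $\R^J$ of degree $\lesssim N^{1/j}$ which is positive on half of each $\pi_JQ'_\nu$ and negative on the other half. Regard $g_J$ as a polynomial on $\R^d$. It bisects $Q'_\nu$, so $Z(g_J)\cap Q'_\nu$ has area $\gtrsim1$ by the relative isoperimetric inequality. Its normals lie in $\R^J$. Therefore $V_{g_J,Q_\nu}(e_i)\gtrsim1$ for some $i\in J$, and $V_{g_J,Q_\nu}(v)=V_{g_J,Q_\nu}(\pi_Jv)$ for all $v$.

Let $G_j=\prod_Jg_J$, and let $F$ be any $j$-dimensional subspace. By the Cauchy--Binet formula, we can choose $J$ so that $\pi_J:F\to\R^J$ has determinant $\gtrsim1$ in absolute value. This map is a contraction, so its inverse has norm $\lesssim1$. Hence there is $v\in F$ with $|v|\lesssim1$ and $\pi_Jv=e_i$. For this vector, $V_{G_j,Q_\nu}(v)\gtrsim1$.
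\end{proof}

We can multiply directed volumes by taking several copies of a surface.

\begin{lemma}\label{copies}
Let $P\ne0$, and let $M\ge1$ be an integer. There is a polynomial $P'$ of degree $M\deg P$ with $V_{P',B(x,1/2)}\ge M\,V_{P,B(x,1/4)}$ for all $x$.
\end{lemma}

\begin{proof}
Since $Z(P)$ has Lebesgue measure zero, Fubini's theorem shows that $Z(P)\cap(Z(P)+\tau)$ has zero area for almost every $\tau$. So we may take the product of $M$ translates of $P$ by almost any vectors of length less than $1/4$.
\end{proof}

\section{A visibility lemma without mollification}

Guth's visibility lemma \cite{G1} produces a polynomial whose directed volumes are large in a multiplicative sense. It concerns directed volumes that have been averaged over nearby polynomials. We need the conclusion for a single polynomial, so we include a proof. Carbery and Valdimarsson \cite{CV} showed that the Borsuk--Ulam theorem is enough topology for Guth's lemma. Here we apply that theorem to Fourier coefficients.

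\begin{vislemma}
Given unit cubes $Q_\nu$ and integers $M_\nu\ge1$, there is a non-zero polynomial $G$ of degree $\lesssim(\sum M_\nu)^{1/d}$ such that for every $\nu$,
$$\prod_{k=1}^d\big(1+\sigma_k(G,Q_\nu)\big)\gtrsim M_\nu.$$
\end{vislemma}

\begin{proof}
Fix one cube $Q$, with its integer $M$, and identify $Q$ with $(0,1)^d$ by a rigid motion. Let $\phi_1,\phi_2,\dots$ be the real trigonometric orthonormal basis of $L^2(Q)$. For $P\ne0$, define
$$a_i(P)=\int_Q\operatorname{sign}(P)\,\phi_i,\qquad b_i(P)=\operatorname{sign}(a_i(P))\,\big(|a_i(P)|-M^{-1/2}\big)_+.$$
Since $\sum a_i^2=1$, fewer than $M$ of the $b_i$ are non-zero. On non-zero polynomials of bounded degree, each $a_i$ is continuous, by dominated convergence. So the functions
$$F_l(P)=\sum_{i\ge1}2^{-il}\,b_i(P),\qquad 1\le l\le M,$$
are continuous and odd. If they all vanish, then every $b_i$ vanishes, because a Vandermonde matrix is invertible.

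The cubes give $\sum M_\nu$ functions in all. Choose $D\lesssim(\sum M_\nu)^{1/d}$ so that the space of polynomials of degree at most $D$ has dimension greater than $\sum M_\nu$. By the Borsuk--Ulam theorem, the functions have a common zero $G$ on its unit sphere.

Return to one cube, and let $s$ be the periodic extension of $\operatorname{sign}G$ from $Q$. We have shown that $|\hat s(\xi)|^2\le1/M$ for every $\xi\in\mathbb Z^d$. Define a norm by $\|h\|=|h|+V_{G,Q}(h)$. If $x\in Q$ and $s(x+h)\ne s(x)$, then the segment $[x,x+h]$ either leaves $Q$ or meets $Z(G)\cap Q$. So \eqref{segments} and Parseval's identity give
\begin{equation}\label{parseval}
\sum_\xi|\hat s(\xi)|^2\,|e^{2\pi i\xi\cdot h}-1|^2\lesssim\|h\|.
\end{equation}

By John's theorem, there are orthonormal vectors $u_k$ and numbers $\tau_1\ge\cdots\ge\tau_d$ with $\|h\|^2\sim\sum\tau_k^2(h\cdot u_k)^2$. The min-max formula for eigenvalues shows that $\tau_k\sim1+\sigma_k(G,Q)$. Put $h=tu_k$ in \eqref{parseval}, and average over $0\le t\le\delta/\tau_k$. When $|\xi\cdot u_k|\ge\tau_k/\delta$, the average of $|e^{2\pi i\xi\cdot h}-1|^2$ is at least $1$. So these frequencies contribute $\lesssim\delta$ to $\sum|\hat s(\xi)|^2=1$.

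For a small dimensional constant $\delta$, at least half of this sum therefore comes from the box $\{|\xi\cdot u_k|\le\tau_k/\delta\text{ for all }k\}$. Since $\tau_k\gtrsim1$, the box contains $\lesssim\prod\tau_k$ lattice points. Each contributes at most $1/M$, so $\prod\tau_k\gtrsim M$.
\end{proof}

\begin{proof}[Proof of Theorems 1(a) and 2(a)]
Take $G$ from the Visibility Lemma with $M_\nu=\lceil CA_\nu\rceil$, and let $P_k=G\,G_{d-k+1}$, with $G_j$ as in Lemma \ref{cyl}. Then
$$\deg P_k\lesssim W^{1/d}+N^{1/(d-k+1)}$$
and
$$\sigma_k(P_k,Q_\nu)\ge\max\big(\sigma_k(G,Q_\nu),\sigma_k(G_{d-k+1},Q_\nu)\big)\gtrsim1+\sigma_k(G,Q_\nu).$$
By Lemma \ref{inter}, the interaction in $Q_\nu$ is $\gtrsim M_\nu$. It is at least $A_\nu$ if $C$ is a large dimensional constant. This proves Theorem 2(a), and Theorem 1(a) is the case $A_\nu=1$.
\end{proof}

\section{Cubes that are far apart}

We build the counterexamples by stretching a generic set of points by very different amounts along different axes. Fix $z^1,\dots,z^N\in\R^d$ whose $Nd$ coordinates are algebraically independent over $\mathbb Q$. We use the following standard facts, which are proven in the appendix.

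\begin{genlemma}
Let $D\ge1$.

(i) A non-zero polynomial of degree at most $D$ in $k\le d$ variables vanishes at $\lesssim D^k$ of the points $(z_1^\nu,\dots,z_k^\nu)$.

(ii) Write $z^\nu=(x^\nu,y^\nu)\in\R\times\R^{d-1}$. Let $p\ne0$ have degree at most $D$, and let $1\le m\le D$ be an integer. The number of $\nu$ for which $p(x^\nu,\cdot)$ vanishes to order at least $m$ at $y^\nu$ is $\lesssim D^d/m^{d-1}$.
\end{genlemma}

Let $L_1,\dots,L_d$ be stretching factors, which will be positive powers of a parameter $t\to\infty$. Let $Q_\nu$ be the axis-parallel unit cube centered at $(L_1z_1^\nu,\dots,L_dz_d^\nu)$. These cubes are disjoint for large $t$.

Suppose that for a sequence of values of $t$ we have non-zero polynomials $P_t$ of degree at most $B$. After multiplying by constants, we write
$$P_t(x)=p_t(x_1/L_1,\dots,x_d/L_d),\qquad\|p_t\|=1,$$
where $\|\cdot\|$ now denotes the largest absolute value of a coefficient. Along a subsequence, $p_t\to p\ne0$. We call $p$ the \emph{limit polynomial}. In coordinates $\xi\in(-1/2,1/2)^d$ on $Q_\nu$, the polynomial $P_t$ becomes
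\begin{equation}\label{local}
q_t(\xi)=\sum_\alpha c_\alpha(t)\,L_1^{-\alpha_1}\cdots L_d^{-\alpha_d}\,\xi^\alpha,
\end{equation}
where the $c_\alpha(t)$ converge to the Taylor coefficients of $p$ at $z^\nu$.

\begin{lemma}\label{limit}
Suppose that each coefficient of $q_t$ with $\alpha_l>m$ is $o(\|q_t\|)$. Then $\limsup V_{P_t,Q_\nu}(e_l)\le m$.
\end{lemma}

\begin{proof}
Pass to a subsequence which realizes the upper limit and along which $q_t/\|q_t\|$ converges. The limit $q$ is non-zero and has degree at most $m$ in $\xi_l$. On almost every line parallel to $e_l$, the restriction of $q$ is non-zero. By Hurwitz's theorem, $q_t$ eventually has at most $m$ zeros on the part of such a line inside the cube. For each $t$, the number of zeros is at most $B$ on almost every line. The claim follows from \eqref{lines} and the reverse Fatou lemma.
\end{proof}

\section{The lower bounds in Theorems 1 and 2}

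In both proofs we may assume that all degrees are at least $1$, since otherwise the interaction is zero. So the desired bound is automatic if any one degree is larger than a suitable integer $B$, which does not depend on $t$.

\begin{proof}[Proof of Theorem 1(b)]
Take $B\ge N^H$, and set
$$L_d=t,\qquad L_k=L_{k+1}^{B+1}\quad(k<d).$$
We claim that the cubes work for large $t$. If not, there are counterexamples $P_{1,t},\dots,P_{d,t}$ for a sequence $t\to\infty$. After reordering and passing to a subsequence, they have fixed degrees $B\ge D_1\ge\cdots\ge D_d\ge1$ and limit polynomials $p_1,\dots,p_d$. We may also assume that they have interaction at least $\epsilon$ for a fixed set of $K$ indices $\nu$. It suffices to show that $\prod D_k\gtrsim K^H$.

Say that $\nu$ is \emph{$k$-special} for $i$ if $p_i(z_1^\nu,\dots,z_k^\nu,\cdot)$ is the zero polynomial in the last $d-k$ variables. When $k=d$, this means that $p_i(z^\nu)=0$. Expand $p_i$ in the last $d-k$ variables, and apply part (i) of the Generic Point Lemma to a non-zero coefficient. We see that $\lesssim D_i^k$ indices are $k$-special for $i$.

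Suppose that $\nu$ is not $k$-special for $i$. We claim that
\begin{equation}\label{tozero}
V_{P_{i,t},Q_\nu}(e_l)\to0\quad\text{for all }l\le k.
\end{equation}
Indeed, $p_i$ has a non-zero Taylor coefficient at $z^\nu$ with $\alpha_1=\cdots=\alpha_k=0$. So in \eqref{local} we have $\|q_t\|\ge c'L_{k+1}^{-B}$ for large $t$, where $c'>0$ is independent of $t$ and we put $L_{d+1}=1$. On the other hand, a coefficient that involves any of $\xi_1,\dots,\xi_k$ is $O(L_k^{-1})=o(\|q_t\|)$. Lemma \ref{limit} gives \eqref{tozero}.

Now let $\nu$ be one of our $K$ indices. By the upper bound in Lemma \ref{inter}, there is a permutation $\pi$ such that $\prod_lV_{P_{\pi(l),t},Q_\nu}(e_l)$ does not tend to zero. The factors are bounded, so none of them tends to zero. By \eqref{tozero}, $\nu$ is $k$-special for each of $\pi(1),\dots,\pi(k)$. One of these $k$ distinct numbers is at least $k$. Therefore
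$$K\lesssim\sum_{i\ge k}D_i^k\lesssim D_k^k.$$
So $D_k\gtrsim K^{1/k}$ for each $k$, and $\prod D_k\gtrsim K^H$.
\end{proof}

\begin{proof}[Proof of Theorem 2(b)]
We have to show that the product of the degrees is $\gtrsim NW^{(d-1)/d}$. Take $B\ge NW$, and set
$$L_1=t^{B+1},\qquad L_2=\cdots=L_d=t.$$
As before, it suffices to prove the bound for a sequence $P_{i,t}$ with fixed degrees $1\le D_i\le B$, with limit polynomials $p_i$, and with interaction at least $A$ in every cube.

Let $\mu_{i\nu}$ be the exponent of the largest power of $x-x^\nu$ dividing $p_i(x,y)$. When $\mu_{i\nu}=0$, let $m_{i\nu}\le D_i$ be the order of vanishing of $p_i(x^\nu,\cdot)$ at $y^\nu$.

In \eqref{local} we have $\|q_t\|\ge c'L_1^{-\mu_{i\nu}}t^{-B}$, while the coefficients with $\alpha_1>\mu_{i\nu}$ are $O(L_1^{-\mu_{i\nu}-1})$. If $\mu_{i\nu}=0$, then also $\|q_t\|\ge c't^{-m_{i\nu}}$, while the coefficients with $|\alpha|>m_{i\nu}$ are $O(t^{-m_{i\nu}-1})$. So Lemma \ref{limit} gives
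\begin{align*}
\limsup V_{P_{i,t},Q_\nu}(e_1)&\le\mu_{i\nu},\\
\limsup V_{P_{i,t},Q_\nu}(e_l)&\le m_{i\nu}\qquad\text{if }l\ge2\text{ and }\mu_{i\nu}=0.
\end{align*}

Next we choose a typical cube. Since $\sum_\nu\mu_{i\nu}\le D_i$, at most $N/(4d)$ indices have $\mu_{i\nu}>4dD_i/N$. Let
$$E_i=\left(C_1D_i^d/N\right)^{\frac1{d-1}}.$$
If $C_1$ is a large dimensional constant, then at most $N/(4d)$ indices have $\mu_{i\nu}=0$ and $m_{i\nu}>E_i$. This follows from part (ii) of the Generic Point Lemma with $m=\lfloor E_i\rfloor+1$; if $m>D_i$, there are no such indices. We fix an index $\nu$ which avoids both kinds of exception for all $i$.

For this $\nu$ and each $l\ge2$, we have $\limsup V_{P_{i,t},Q_\nu}(e_l)\lesssim E_i$. We have just arranged this when $\mu_{i\nu}=0$. When $\mu_{i\nu}\ge1$, we have $D_i\ge N/(4d)$, and so the trivial bound $D_i$ is $\lesssim E_i$. Lemma \ref{inter} now gives
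$$A\lesssim\sum_i\mu_{i\nu}\prod_{j\ne i}E_j.$$
Choose the largest term. It has $\mu_{i\nu}\ge1$, so $\rho:=D_i/N\gtrsim1$. With $\Pi=\prod_{j\ne i}D_j$, we get
$$W=NA\lesssim\rho\,\Pi^{\frac d{d-1}}\lesssim(\rho\Pi)^{\frac d{d-1}}.$$
Therefore $\prod D_j=N\rho\Pi\gtrsim NW^{(d-1)/d}$.
\end{proof}

\section{A plurisubharmonic weight}

We turn to Theorem 3. The first step attaches a quadratic form to each cube. If the form has size $s$ in a direction $v$, we will show that degree about $1/s$ is enough to get directed volume $1$ in that direction.

For a smooth plurisubharmonic function $U$ on $\C^d$, let
$$S(z):=4\operatorname{Re}\big(\partial_j\bar\partial_kU(z)\big)_{j,k}.$$
This is a real positive semidefinite matrix. For $v\in\R^d$, the number
$$\Delta_vU(z):=v\cdot S(z)v$$
is the Laplacian of $\zeta\mapsto U(z+\zeta v)$ at $\zeta=0$.

\begin{yau}[\cite{Y}]
Let $\omega$ be a K\"ahler form on a compact connected complex manifold of dimension $d$. Every smooth positive volume form with the same integral as $\omega^d$ equals $(\omega+i\partial\bar\partial\varphi)^d$ for some smooth real function $\varphi$ with $\omega+i\partial\bar\partial\varphi>0$.
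\end{yau}

\begin{weightlemma}
Given $x_1,\dots,x_N\in\R^d$, there is a smooth plurisubharmonic function $U$ on $\C^d$ such that $U(z)-\log(1+|z|)$ is bounded above and the following hold.

(i) If $|z-z'|\le2$, then $\Delta_vU(z)\sim\Delta_vU(z')$ for all $v\in\R^d$.

(ii) For $x\in\R^d$ and a unit vector $v\in\R^d$, we have $\int_\R\Delta_vU(x+tv)\,dt\lesssim1$. Also, $\|S(x)\|\lesssim1$.

(iii) $\det S(x_\nu)\gtrsim1/N$ for every $\nu$.
\end{weightlemma}

\begin{proof}
We apply Yau's theorem to $\mathbb{CP}^d$, with $\omega=\frac i2\partial\bar\partial\log(1+|z|^2)$. Our volume form is $\frac12\omega^d$ plus $N$ translates of one smooth bump, centered at the points $x_\nu$. We obtain a plurisubharmonic function $u=\frac12\log(1+|z|^2)+\varphi$ on $\C^d$ with
$$\det(\partial_j\bar\partial_ku)\gtrsim1/N\quad\text{on the complex unit ball around each }x_\nu.$$
The function $\varphi$ is bounded, and so are all derivatives of $u$ of positive order.

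Let $U=u*\kappa$, where $\kappa=c(1+|z|^2)^{-d-1}$ has integral $1$. Then $U$ is smooth and plurisubharmonic, and it has the required growth. Property (i) holds because $\Delta_vu\ge0$ and $\kappa(z)\sim\kappa(z')$ for $|z-z'|\le2$.

The function $\zeta\mapsto U(x+\zeta v)$ is subharmonic and at most $\log(1+|\zeta|)+O(1)$. By Jensen's formula, its Laplacian has integral at most $2\pi$. Restricting to the strip $|\operatorname{Im}\zeta|\le1$ and using (i), we get the integral bound in (ii). Another use of (i) gives the pointwise bound.

The function $\det^{1/d}$ is concave on positive semidefinite Hermitian matrices. So the matrix $X=(\partial_j\bar\partial_kU(x_\nu))$ has determinant $\gtrsim1/N$. By the same concavity, $\det\frac12(X+\overline X)\ge\det X$. This proves (iii).
\end{proof}

\section{Approximating a weight by a polynomial}

Next we approximate a plurisubharmonic function by $\log|f|$, where $f$ is a complex polynomial. This combines Demailly's approximation by Bergman kernels \cite{D1} with a random choice of $f$, as in the work of Shiffman and Zelditch \cite{SZ}. We need an error bound that is uniform in the weight. It comes from the following case of the extension theorem in \cite{OT}.

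\begin{ot}
Let $\phi$ be a smooth plurisubharmonic function on $\C^k$. Every entire function $g$ on $\C^{k-1}=\{z_k=0\}$ has an entire extension $\tilde g$ with
$$\int_{\C^k}|\tilde g|^2e^{-\phi}(1+|z_k|^2)^{-2}\le C\int_{\C^{k-1}}|g|^2e^{-\phi},$$
where $C$ is an absolute constant. For $k=1$, the integral on the right means the value at $0$.
\end{ot}

\begin{approxlemma}
Let $m\ge1$ and $R\ge2$. Let $\psi$ be a smooth plurisubharmonic function on $\C^d$ such that $\psi-m\log(1+|z|)$ is bounded above. Then there is a non-zero complex polynomial $f$ of degree at most $m+d$ with
$$\int_{|z|\le2R}\exp\big|\log|f|-\psi\big|\le(mR)^{C(d)}.$$
\end{approxlemma}

\begin{proof}
Let $\mathcal H$ be the space of entire functions with
$$\|f\|_{\mathcal H}^2:=\int_{\C^d}|f|^2e^{-2\psi}(1+|z|^2)^{-2d}<\infty.$$
The sub-mean value inequality on the ball $B(z,|z|/2)$ shows that each $f\in\mathcal H$ is $O(|z|^{m+d})$ at infinity. So $f$ is a polynomial of degree at most $m+d$, and $\dim\mathcal H\lesssim m^d$.

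Fix $a$ with $|a|\le2R$, and let $z'=z-a$. We extend the constant $e^{\psi(a)}$ from the point $a$, one variable at a time. At step $k$ we use the weight $2\psi+2\sum_{l<k}\log(1+|z'_l|^2)$ on the subspace $z'_{k+1}=\cdots=z'_d=0$. This gives an entire function $g$ with $g(a)=e^{\psi(a)}$ and
$$\int|g|^2e^{-2\psi}\prod_{l=1}^d(1+|z'_l|^2)^{-2}\lesssim1.$$
Since $1+|z'_l|^2\lesssim R^2(1+|z|^2)$, we have $\|g\|_{\mathcal H}^2\lesssim R^{4d}$.

Let $f_i$ be an orthonormal basis of $\mathcal H$, and let $\beta=e^{-2\psi}\sum|f_i|^2$. The last paragraph and the definition of the norm give
$$\beta\gtrsim R^{-4d}\ \text{ on }\{|z|\le2R\},\qquad\int_{|z|\le2R}\beta\lesssim R^{4d}m^d.$$
Take $f=\sum\gamma_if_i$, with independent standard complex Gaussians $\gamma_i$. At each point, $fe^{-\psi}$ has the law of $\beta^{1/2}\gamma_1$. Both $|\gamma_1|$ and $|\gamma_1|^{-1}$ have finite mean, so
$$\mathbb E\exp\big|\log|f|-\psi\big|\lesssim\beta^{1/2}+\beta^{-1/2}.$$
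We integrate over $|z|\le2R$ and choose an $f$ for which the integral is at most its mean.
\end{proof}

\section{From complex zeros to real zeros}

Our real polynomials will have the form $\operatorname{Re}(e^{i\vartheta}f(x+iy))$. They have zeros where the argument of $f$ turns along a real direction. The next lemma says that a complex zero forces some turning, provided that there are not too many other zeros nearby. It is important that the total degree may be much larger than the number of nearby zeros.

Fix $\Lambda\ge1$. We say that $f$ \emph{turns} on a segment if $f$ vanishes somewhere on it, or if a continuous branch of $\arg f$ has oscillation at least $\Lambda^{-3}$ on it. We write $D(\zeta,r)$ for an open disk in $\C$.

\begin{turnlemma}
Let $C_0\ge1$, and let $\Lambda$ be large in terms of $C_0$. Let $f\ne0$ be a polynomial in one variable of degree at most $e^{C_0\Lambda}$. Suppose that $f$ has a zero in $D(0,r)$ and at most $C_0\Lambda$ zeros in $D(0,3r)$. Then the set
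$$\{\zeta\in D(0,3r):f\text{ turns on }[\zeta,\zeta+r]\}$$
has area at least $\Lambda^{-6}r^2$.
\end{turnlemma}

\begin{proof}
We may assume that $r=1$. Suppose that the area is less than $\Lambda^{-6}$. Let $\rho=\frac1{20}(C_0\Lambda+1)^{-1}$. By the pigeonhole principle, there is a circle $\Gamma$ around $0$, with radius between $1$ and $2$, at distance at least $10\rho$ from every zero.

Fix $\zeta_0\in\Gamma$, and let $\alpha$ be a branch of $\arg f$ on $D(\zeta_0,10\rho)$. On $D(\zeta_0,9\rho)$ we have $|\nabla\alpha|=|f'/f|\le\rho^{-1}\deg f$. For $0<a\le2\rho$, consider the harmonic function
$$F_a(\zeta)=\alpha(\zeta+a)-\alpha(\zeta),\qquad\zeta\in D(\zeta_0,7\rho).$$
Its absolute value is at most $2\deg f$ everywhere, and at most $\Lambda^{-3}$ outside a set of area $\Lambda^{-6}$.

Let $n=\lceil\Lambda^{3/2}\rceil$. For large $\Lambda$, the exceptional set fills less than half of any disk of radius $\rho/n$. By the mean value property, for $6\rho\le t\le7\rho$,
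$$\sup_{D(\zeta_0,t-\rho/n)}|F_a|\le\Lambda^{-3}+\frac12\sup_{D(\zeta_0,t)}|F_a|.$$
After $n$ steps, we find that on $D(\zeta_0,6\rho)$,
$$|F_a|\le2\Lambda^{-3}+2^{1-n}\deg f\le3\Lambda^{-3}.$$

The horizontal derivative of $\alpha$ is $\operatorname{Im}(f'/f)$. It is harmonic, so it equals its average over a disk of radius $\rho$. Its integral along a horizontal chord of such a disk is a value of some $F_a$. Hence $|\operatorname{Im}(f'/f)|\lesssim\Lambda^{-3}\rho^{-1}$ on $D(\zeta_0,5\rho)$. The gradient estimate for harmonic functions gives $|(f'/f)'(\zeta_0)|\lesssim\Lambda^{-3}\rho^{-2}$. This holds at every $\zeta_0\in\Gamma$, so
$$\left|\oint_\Gamma\frac{f'}f\,d\zeta\right|=\left|\oint_\Gamma\zeta\,\Big(\frac{f'}f\Big)'\,d\zeta\right|\lesssim\Lambda^{-3}\rho^{-2}\lesssim C_0^2\Lambda^{-1}.$$
But $\Gamma$ encloses a zero, so the left side is at least $2\pi$. This is a contradiction for large $\Lambda$.
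\end{proof}

We can now prove the main lemma. Let $x_1,\dots,x_N$ be the centers of disjoint unit cubes in $B(0,R)$, so that $N\lesssim R^d$. Let $U$ be given by the Weight Lemma. We assume that $R$ is larger than a dimensional constant, and we put $\Lambda=\log R$.

\begin{reallemma}
Suppose that $1/N\lesssim s\lesssim1$ and $b\ge1$. There is a non-zero real polynomial $P$ of degree at most $b\Lambda^{26}/s$ such that
$$V_{P,B(x_\nu,1/2)}(v)\ge b$$
for every $\nu$ and every unit vector $v\in\R^d$ with $\Delta_vU(x_\nu)\ge s$.
\end{reallemma}

\begin{proof}
Let $m=\Lambda^2/s$, so that $d\le m\le R^{d+1}$. Apply the Approximation Lemma to $\psi=mU$. We get a polynomial $f$ of degree at most $2m$ such that $w=\log|f|-\psi$ obeys
\begin{equation}\label{expbound}
\int_{|z|\le2R}e^{|w|}\le e^{C\Lambda}.
\end{equation}
For the first two steps, fix $\nu$ and $v$ as in the statement. Let $h=m\Delta_vU(x_\nu)$, so that $\Lambda^2\le h\lesssim m$.

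\smallskip
\emph{Step 1. Counting zeros on complex lines.} Let $\mathcal B$ be the ball of radius $1/16$ around $x_\nu$ in $\C^d$. By \eqref{expbound}, Fubini's theorem and Markov's inequality, at least half of the points $z\in\mathcal B$ obey
$$e^{|w(z)|}+\int_{D(0,1)}e^{|w(z+\zeta v)|}\le e^{C'\Lambda}.$$
Fix such a $z$. Then $|w(z)|\lesssim\Lambda$. By concavity of the logarithm, the average of $|w(z+\zeta v)|$ over $D(0,t)$ is $\lesssim\Lambda$ whenever $R^{-d-1}\le t\le1$.

Let $f_z(\zeta)=f(z+\zeta v)$. Let $J(t)$ be the average of $\log|f_z|$ over $D(0,t)$, minus $\log|f_z(0)|$. By part (i) of the Weight Lemma, the Laplacian of $\psi(z+\zeta v)$ is $\sim h$ on the unit disk. So for $t$ in the range above,
$$c\,ht^2-C\Lambda\le J(t)\le C\,ht^2+C\Lambda.$$
Choose $r=(C_2\Lambda/h)^{1/2}$, with $C_2$ a large dimensional constant. For large $R$ we have $R^{-d-1}\le r\le1/100$. Then $J(r)>0$, so $\log|f_z|$ is not harmonic on $D(0,r)$, and $f_z$ has a zero there. By Jensen's formula, the number of zeros in $D(0,3r)$ is $\lesssim J(6r)\lesssim\Lambda$. So the Turning Lemma applies to $f_z$, with a dimensional constant $C_0$.

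\smallskip
\emph{Step 2. A random real polynomial.} Let $\mathcal T$ be the set of $z'\in\C^d$ with $|z'-x_\nu|<1/8$ such that $f$ turns on $[z',z'+rv]$. By Step 1,
$$9\pi r^2|\mathcal T|\ge\int_{\mathcal B}\big|\{\zeta\in D(0,3r):z+\zeta v\in\mathcal T\}\big|\,dz\gtrsim\Lambda^{-6}r^2.$$
So $|\mathcal T|\gtrsim\Lambda^{-6}$.

Choose $y$ uniformly in the unit ball of $\R^d$ and $\vartheta$ uniformly in $[0,2\pi]$, independently. Let
$$g(x)=\operatorname{Re}\big(e^{i\vartheta}f(x+iy)\big),\qquad x\in\R^d.$$
This is a real polynomial of degree at most $2m$, and it is almost surely non-zero. Its law does not depend on $\nu$ or $v$. If $x+iy\in\mathcal T$, then $g$ has a zero on $[x,x+rv]$ with probability $\gtrsim\Lambda^{-3}$ over $\vartheta$.

Let $X$ be the measure of the set of $x\in B(x_\nu,1/8)$ for which $g$ has a zero on $[x,x+rv]$. We have shown that $\mathbb EX\gtrsim\Lambda^{-9}$. Also $X\lesssim1$, and $X\le V_{g,B(x_\nu,1/4)}(v)$ by \eqref{segments}. For large $R$, it follows that
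\begin{equation}\label{prob}
\operatorname{Prob}\big[V_{g,B(x_\nu,1/4)}(v)\ge\Lambda^{-10}\big]\ge\Lambda^{-10}.
\end{equation}

\smallskip
\emph{Step 3. All cubes and directions at once.} Let $P_0$ be the product of $\lceil\Lambda^{12}\rceil$ independent copies of $g$. Its degree is at most $\Lambda^{15}/s\le R^{d+1}$. By \eqref{prob}, for each fixed pair $(\nu,v)$ as in the statement, the inequality
$$V_{P_0,B(x_\nu,1/4)}(v)\ge\Lambda^{-10}$$
fails with probability at most $e^{-\Lambda^2}$.

For each $\nu$, choose a maximal $R^{-d-2}$-separated subset of the unit vectors with $\Delta_vU(x_\nu)\ge s$. This gives at most $e^{C\Lambda}$ pairs in all, so some $P_0$ obeys the inequality for all of them. The directed volume is Lipschitz in $v$, with constant $\lesssim\deg P_0\le R^{d+1}$. Hence $V_{P_0,B(x_\nu,1/4)}(v)\ge\frac12\Lambda^{-10}$ for every pair in the statement.

Finally, we apply Lemma \ref{copies} with $M=\lceil2b\Lambda^{10}\rceil$. The resulting polynomial has degree at most $3b\Lambda^{25}/s\le b\Lambda^{26}/s$.
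\end{proof}

\section{The proof of Theorem 3}

We may assume that the ball is centered at $0$. After changing $C(d)$, we may also assume that $R$ is large.

If $W\ge N^d$, then Theorem 2(a) proves the result with a single family. Otherwise, all the weights lie between $1$ and $N^d$, and we split the cubes into $\lesssim\log2N$ groups according to the dyadic size of the weight. Consider one group. It has $N'$ cubes, with weights between $A/2$ and $A$ for some $A\ge1$, and $N'A\le2W$.

Apply the Weight Lemma to the centers of these cubes. Let $s_1(\nu)\ge\cdots\ge s_d(\nu)$ be the eigenvalues of $S(x_\nu)$. Each is $\lesssim1$, and their product is $\gtrsim1/N'$. So each is $\gtrsim1/N'$. We split the group into $\lesssim(\log2N)^d$ families according to the dyadic sizes of the eigenvalues. For each family there are numbers $t_1,\dots,t_d$ with
$$t_k\le s_k(\nu)<2t_k\ \text{ for all $\nu$ in the family},\qquad t_1\cdots t_d\gtrsim1/N'.$$

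Fix a family, and let $P_k$ be given by the Real Zeros Lemma with $s=t_k$ and $b=A^{1/d}$. Let $Q_\nu$ belong to the family, and let $E$ be the span of eigenvectors for the $k$ largest eigenvalues of $S(x_\nu)$. Every unit vector $v\in E$ has $\Delta_vU(x_\nu)\ge t_k$. Since $B(x_\nu,1/2)\subset Q_\nu$, it follows that $V_{P_k,Q_\nu}(v)\ge A^{1/d}$.

Every subspace of dimension $d-k+1$ contains a unit vector of $E$. Therefore $\sigma_k(P_k,Q_\nu)\ge A^{1/d}$, and Lemma \ref{inter} gives
$$I(P_1,\dots,P_d;Q_\nu)\ge A\ge A_\nu.$$
The degrees obey
$$\prod_{k=1}^d\deg P_k\le\frac{A\,\Lambda^{26d}}{t_1\cdots t_d}\lesssim\Lambda^{26d}N'A\lesssim(\log R)^{26d}\,W.$$
There are $\lesssim(\log2N)^{d+1}$ families in all. This proves Theorem 3. \qed

\section{Degree reduction for tubes}

Finally, we prove the degree reduction estimate from the introduction. The lines force $k$ eigenvalues of $S$ to be small, and then the determinant bound forces another eigenvalue to be large. In this section, constants may depend on $\theta$ as well as on $d$.

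\begin{proof}
As before, we assume that the ball is centered at $0$ and that $R$ is large. Let $U$ be the weight for the centers $x_\nu$. The centers are $1$-separated. So parts (i) and (ii) of the Weight Lemma show that for a line $\ell$ with unit direction $v$,
$$\sum_{\nu:\ \operatorname{dist}(x_\nu,\ell)\le1}\Delta_vU(x_\nu)\lesssim1.$$
Let $v_1(\nu),\dots,v_k(\nu)$ be the directions of the $k$ lines near $x_\nu$. Summing over all the lines, we get
$$\sum_\nu\sum_{j=1}^k\Delta_{v_j(\nu)}U(x_\nu)\lesssim T.$$
So for at least half of the cubes, $\Delta_{v_j(\nu)}U(x_\nu)\lesssim T/N$ for every $j$.

Consider one of these cubes. By transversality, $v\cdot S(x_\nu)v\lesssim T/N$ for all unit vectors $v$ in the span of the $v_j(\nu)$. So the $k$ smallest eigenvalues of $S(x_\nu)$ are $\lesssim T/N$. Since the determinant is $\gtrsim1/N$, the largest eigenvalue obeys
$$s_1(\nu)\gtrsim\left(N^{k-1}/T^k\right)^{\frac1{d-k}}.$$

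Let $s$ be the minimum of $s_1(\nu)$ over these cubes. The Weight Lemma gives $c(d)N^{-1/d}\le s\le C(d)$, so we may apply the Real Zeros Lemma with this $s$ and with $b=1$. The resulting polynomial has the required degree. In each of these cubes it has directed volume at least $1$ in some unit direction, and hence its zero set has area at least $1$ there.
\end{proof}

\section{Appendix: Generic points}

Here we prove the Generic Point Lemma. In both parts, the vanishing conditions are homogeneous linear equations for the coefficients of a polynomial of degree at most $D$. The entries of the matrix are integer polynomials in the coordinates of the points. Suppose that the equations have a non-zero solution for our points. Then every minor of size equal to the number of unknowns vanishes at our points. By algebraic independence, these minors vanish identically. So the equations have a non-zero solution for \emph{every} placement of the points. It therefore suffices to find one placement with no such solution.

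For part (i), the evaluation functionals span the dual of the space of polynomials of degree at most $D$ on $\R^k$. So there are $\binom{D+k}k\lesssim D^k$ points on which no non-zero polynomial of degree at most $D$ vanishes.

For part (ii), let $n=\lfloor D/m\rfloor+1$, and place the points on the grid
$$\{0,\dots,D\}\times\{1,\dots,n\}^{d-1}.$$
This uses $(D+1)n^{d-1}\lesssim D^d/m^{d-1}$ points. Suppose that $p$ has degree at most $D$ and obeys the vanishing conditions there. The Schwartz--Zippel lemma with multiplicities \cite{DKSS} says that the orders of vanishing of a non-zero polynomial of degree at most $D$ at the points of $\{1,\dots,n\}^{d-1}$ add up to at most $Dn^{d-2}$. Since $mn>D$, we conclude that $p(x,\cdot)$ is the zero polynomial for $x=0,\dots,D$. Hence $p=0$. \qed

\end{document}
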